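\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\bH{{\mathbb H}}
\def\O{{\mathscr O}}
\def\cC{{\mathscr C}}
\def\cE{{\mathscr E}}
\def\cH{{\mathscr H}}
\def\cK{{\mathscr K}}
\def\cL{{\mathscr L}}
\def\cM{{\mathscr M}}
\def\cV{{\mathscr V}}
\def\Fil{{\mathrm{Fil}}}
\def\Gr{{\mathrm{Gr}}}
\def\new{{\mathrm{new}}}
\def\ind{{\mathrm{ind}}}
\def\ot{\otimes}
\def\lra{\longrightarrow}
\def\ol#1{\overline{#1}}

\begin{document}
\title{Beilinson's Tate conjecture for $K_2$ of cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
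\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be a smooth variety over a finitely generated field $k$ of characteristic $0$.
Put $\ol V=V\times_k\ol k$ and $G_k=\mathrm{Gal}(\ol k/k)$.
For each prime $p$ there is the \'etale Chern class map
\[
c_V:H^2_\cM(V,\Q(2))\ot\Q_p\lra H^2_{\text{\'et}}(\ol V,\Q_p(2))^{G_k},
\]
whose source is the weight two part of $K_2(V)\ot\Q_p$.
{\it Beilinson's Tate conjecture for $K_2$} predicts that $c_V$ is surjective when $k$ is a
number field (\cite{J} 5.19, \cite{ASat}).
We prove this for the new part of the cohomology of cyclic coverings $z^n=t$ of large degree.
The base variety is arbitrary, except that finitely many fibers of $t$ have to be removed.

\medskip

The conjecture is closely tied to the injectivity of the regulator on $K_1$ of a
compactification (\cite{ASai}; see \cite{dJL} for the Hodge analogue), and few cases are known.
Beilinson's Eisenstein symbols treat universal elliptic curves over modular curves (\cite{B1}).
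Arapura and Kumar proved it for semiabelian varieties and products of curves (\cite{AK}),
and Asakura and Saito for sufficiently general open complete intersections (\cite{ASai}).
The closest work to ours is \cite{ASat}, where Asakura and Sato bound the target of $c_V$
by $p$-adic Hodge theory and verify the conjecture for a number of explicit elliptic surfaces.
Our result needs no special structure and no genericity.

Let $U$ be a geometrically connected smooth quasi-projective variety over $k$,
and $t\in\O(U)^\times$ a non-constant unit. For a finite closed subset
$\Sigma\subset\P^1$ containing $0$ and $\infty$, put
\[
U^\Sigma_n:=\{(x,z)\in U\times\G_m~|~z^n=t(x),~t(x)\notin\Sigma\}.
\]
The {\it new part} of its cohomology is the summand on which $\mu_n$ acts by faithful characters.

\begin{thm}\label{main}
There is a finite set $\Sigma_0$ such that for every $\Sigma\supset\Sigma_0$ there is a constant
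$c\geq1$ with the following property. Let $p\geq c$ be a prime, and $n\geq p^c$ an integer prime to $p$.
Then for $V=U_n^\Sigma$ the image of $c_V$ contains the new part of
$H^2_{\text{\rm\'et}}(\ol V,\Q_p(2))^{G_k}$. The same holds over every finite extension of $k$.
\end{thm}

For every large $n$ there are primes $p$ to which the theorem applies.
The proof also identifies the classes: they are transfers of linear combinations of symbols
$\{z'-\theta,u\}$, where $z'$ is a root of $t$ and $u$ is a unit on one fixed covering.
In the following case we get the conjecture for the whole cohomology.

\begin{cor}\label{plane}
Let $U$ be the complement of a curve in $\P^2$, and let $t$, $\Sigma$, $c$ be as above.
If $p\geq c$ and all prime factors of $n$ exceed $p^c$, then $c_V$ is surjective for $V=U_n^\Sigma$.
\end{cor}

The method also applies to $K_1$. Let $\cE\to\P^1$ be a non-isotrivial elliptic surface over $\C$
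with a section, and $\cE_n$ the minimal model of its base change by $t=z^n$.
Each multiplicative fiber of $\cE_n$ supports an element of
$H^3_\cM(\cE_n,\Q(2))_\ind$, the quotient of $H^3_\cM(\cE_n,\Q(2))$ by the span of the products of constants and
divisors. Asakura showed by a real regulator computation that such an element is non-zero in an explicit
family of this kind (\cite{A} \S 5). We show that in every such family these elements are almost independent.

\begin{thm}\label{ell}
Suppose that $\cE$ has $m$ multiplicative fibers over $\G_m$.
Then the $mn$ multiplicative fibers of $\cE_n$ over $\G_m$ span a subspace of
$H^3_\cM(\cE_n,\Q(2))_\ind$ of dimension at least $mn-c$, with $c$ independent of $n$.
\end{thm}

If all singular fibers of $\cE$ are of type $\mathrm I_1$ and lie over $\G_m$, then
$h^{1,1}(\cE_n)=5mn/6$. So this rank exceeds the dimension of the target of the real regulator for large $n$.

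These results do not prove the conjecture for an arbitrary $V$.
Thm.~\ref{main} says nothing about characters of small order, about primes $p$ outside the stated range,
or about the Hodge analogue.

\medskip

The idea of the proof is as follows. By the crystalline comparison theorem, Galois invariant classes give
logarithmic 2-forms $z^jw_j$, and Frobenius carries the $j$-th eigenspace to the $pj$-th one.
Modulo $p$, this step depends only on the first digit of $j/n$ in base $p$.
If one form could be continued with several consecutive digits, the results would be
$w,tw,t^2w,\ldots$ modulo products of 1-forms. They all lie in one finite dimensional space,
so $w$ is itself a sum of products. For the other classes it follows that some block of digits is forbidden.
But Galois conjugation makes $j/n$ begin with any prescribed block.
The use of Frobenius on logarithmic forms to bound invariant classes is due to \cite{ASat}.
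The independence of $n$ modulo $p$ is a first order form of Dwork's Boyarsky principle (\cite{Dw}), and
prescribed blocks of digits were used, for another purpose, by Ferrero and Washington (\cite{FW}).

\medskip

In \S\ref{tate-sect} we reduce Thm.~\ref{main} to a statement on cup products (Thm.~\ref{key}).
\S\ref{form-sect} contains the notations and the facts on logarithmic forms that we need.
Thm.~\ref{key} is proved in \S\ref{digit-sect}, and Cor.~\ref{plane} and Thm.~\ref{ell} in \S\ref{ex-sect}.
The computation of Frobenius modulo $p$ is in the appendix, \S\ref{app-sect}.

\section{Tate classes on cyclic coverings}\label{tate-sect}
We write $H^i(V,r)=H^i_{\text{\'et}}(\ol V,\Q_p(r))$.
A {\it Tate class} in a representation of $G_k$ is an element fixed by an open subgroup.
A class in $H^2(V,2)$ is {\it motivic} if it comes from $H^2_\cM(\ol V,\Q(2))\ot\Q_p$.
Chern classes commute with transfers for finite \'etale coverings.
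Hence a motivic class fixed by $G_k$ lies in the image of $c_V$, and a class is motivic if its
pull-back to a finite \'etale covering is. So we have to show that new Tate classes are motivic, and we may
replace $k$ with a finite extension.

We shall use the conjecture for units, which is a theorem (\cite{J} Thm.~5.15):
for a smooth variety $V$ over a finitely generated field $L$ of characteristic $0$, the Kummer map
\begin{equation}\label{units}
\O(V)^\times\ot\Q_p\lra H^1_{\text{\'et}}(V_{\ol L},\Q_p(1))^{G_L}
\end{equation}
is surjective.

\subsection{Normalization of $(U,t)$}\label{norm-sect}
Write $U_n$ for the covering $z^n=t$ of $U$. One has
\begin{equation}\label{decomp}
H^i(U_n,r)=\bigoplus_{d|n}H^i(U_d,r)^\new.
\end{equation}
Put $S=\P^1-\Sigma$ and consider the following conditions.
\begin{itemize}
\item[(C1)] $t$ defines a smooth surjection $U\to S$, which is a locally trivial topological fibration for an
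embedding $k\subset\C$.
\item[(C2)] Every unit on the generic fiber of $\ol U\to\ol S$ is the product of a unit on $\ol U$ and an
element algebraic over $\ol k(t)$.
\item[(C3)] $U$ has a projective toroidal compactification $X$ on which $t$ extends to a morphism $X\to\P^1$.
The fibers $X_0$ and $X_\infty$ are reduced. Outside them $X$ is smooth and $X-U$ is a simple normal crossing divisor.
\end{itemize}

\begin{lem}\label{reduce}
It is enough to prove Thm.~\ref{main} for triples $(U,t,\Sigma)$ satisfying {\rm(C1)--(C3)}.
\end{lem}
\begin{proof}
Take a simple normal crossing compactification $X'$ of $U$ on which $t$ is a morphism.
Let $N$ be a common multiple of the multiplicities in its fibers over $0$ and $\infty$.
The normalization of $X'$ in $U_N$ is toroidal, it is \'etale over $X'$ outside these two fibers,
and $t^{1/N}$ has order $\pm1$ along each of their components.
Enlarge $k$ so that the components of $U_N$ are geometrically connected.
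Each of them, with the unit $t^{1/N}$, satisfies (C1) and (C2) once the fibers over a large enough finite set are removed.
For (C1) this is generic local triviality. For (C2) it holds because the units of the generic fiber are
finitely generated modulo constants. Blowing up inside the removed fibers gives (C3).

Put $n'=n/\gcd(n,N)$. Then $(U_N)_{n'}=U_{Nn'}$ is a finite \'etale covering of $U_n$.
A character of order $n$ of $\mu_{Nn'}$ is faithful on $\mu_{n'}$.
Hence new classes on $U_n$ pull back to new classes on $(U_N)_{n'}$.
Since $n'|n$ and $n'\geq n/N$, the lemma follows.
\end{proof}

From now on we assume (C1)--(C3), and that the points of $\Sigma$ are $k$-rational.

\subsection{Cup products and symbols}\label{cup-sect}
Let $S_n$ be the covering $z^n=t$ of $S$. Put $P_n=H^1(S_n,1)^\new$ and
\[
M_n:=\mathrm{Im}[P_n\ot H^1(U,1)\overset{\cup}{\lra}H^2(U_n,2)^\new].
\]
The elements of $P_n$ are linear combinations of the Kummer classes of $z-\theta$ with
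$\theta^n\in\Sigma-\{\infty\}$. In particular they are Tate classes.

\begin{lem}\label{symbol}
For $n$ larger than a constant independent of $p$, every Tate class in $M_n$ is a linear combination of
the classes of symbols $\{z-\theta,u\}$ with $u\in\O(\ol U)^\times$.
\end{lem}
\begin{proof}
Let $\cV=R^1t_*\Q_p(1)$, a local system on $\ol S$, and let $I\subset H^0(\ol S,\cV)$ be the image of $H^1(U,1)$.
Since $S_n$ is an affine curve, the Leray spectral sequence embeds $H^1(\ol S_n,\cV)$ in $H^2(U_n,2)$.
The cup product factors through
\[
H^1(S_n,1)\ot I=H^1(\ol S_n,I(1))\lra H^1(\ol S_n,\cV(1)).
\]
Up to twist, the kernel of this map is a quotient of $H^0(\ol S_n,\cV/I)$.
The spaces $H^0(\ol S_n,\cV/I)^\new$ for different $n$ are independent subspaces of a stalk of $\cV/I$.
So they vanish for large $n$, with a bound independent of $p$ by comparison with Betti cohomology.
For such $n$ we have $M_n\cong P_n\ot I$, and it remains to find the Tate classes in $I$.
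By \eqref{units} for the generic fiber they are combinations of classes of units, and by (C2) these units can
be taken on $\ol U$.
\end{proof}

Thm.~\ref{main} is therefore a consequence of the following.

\begin{thm}\label{key}
There is a constant $c$ such that, for every prime $p\geq c$ and every $n\geq p^c$ prime to $p$,
all Tate classes in $H^2(U_n,2)^\new$ belong to $M_n$.
\end{thm}

\begin{rem}
The analogue of Thm.~\ref{main} for $K_3$ would imply the surjectivity of $c_V$ for every $V$ and all large $p$.
Indeed, if $x\in H^2(V,2)$ is a Tate class and $1\in\Sigma$, then the new part of $\{z-1\}\cup x$ on $S_n\times V$ has
residue $(\varphi(n)/n)x$ along $z=1$.
\end{rem}

\section{Cyclic coverings and logarithmic 2-forms}\label{form-sect}
\subsection{Notations}\label{not-sect}
We use the following notations until the end of the paper.
\begin{itemize}
\item $\omega^\bullet$ is the de Rham complex of $X$ with logarithmic poles along $X-U$, and
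$E^q=\varGamma(X,\omega^q)$.
\item $X\to B\to\P^1$ is the Stein factorization, and $\omega_B^\bullet$ is the de Rham complex of $B$ with
logarithmic poles over $\Sigma$. Note that $H^1(B,\omega^1_B)=0$ and $H^1(B,\O)\subset H^1(X,\O)$.
\item $\tau_s=dt/(t-s)$. The space $A=\varGamma(\P^1,\Omega^1(\log\Sigma))$ has the basis $\tau_s$,
$s\in\Sigma-\{\infty\}$.
\item $A'\subset A$ is the space of forms regular at $\infty$. It is spanned by the $\tau_s-\tau_0$, and $tA'\subset A$.
\item $F=\varGamma(X,\omega^2(-X_\infty))$ and $r=\dim F$. Both $F$ and $tF$ are contained in $E^2$.
\item $F_0=A'\wedge E^1\subset F$ and $\Lambda=F/F_0$.
\item $G=H^1(X,\omega^1(-X_\infty))$.
\item $\cK_a=t^{-a}\omega^\bullet(-X_\infty)$ for $a\geq0$, a complex of rational forms with differential $d$.
Both $\cK_a$ and $\cK_{a+1}$ are subcomplexes of $\cK'_a:=t^{-a-1}\omega^\bullet$.
\end{itemize}
A toric resolution of singularities does not change the groups $H^b(X,\omega^q)$.
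So Deligne's theorems (\cite{D}) apply: the Hodge spectral sequence of $\omega^\bullet$ degenerates and
gives the Hodge filtration $\Fil^\bullet$ on the cohomology of $U$.
In particular global logarithmic forms are closed, and an exact one is zero.

\subsection{Two lemmas in characteristic $0$}
\begin{lem}\label{res}
The kernel of the product $A\ot H^1(X,\O)\to H^1(X,\omega^1)$ is $A\ot H^1(B,\O)$.
\end{lem}
\begin{proof}
One inclusion follows from $H^1(B,\omega_B^1)=0$. For the other we may assume that $k=\C$ and that $X$ is smooth.
Suppose $\sum\tau_s\cup\alpha_s=0$. The residue along a component $Z$ of the fiber over $s$ shows that
$\alpha_s|_Z=0$ in $H^1(Z,\O)$. Let $\beta$ be the holomorphic 1-form on $X$ conjugate to $\alpha_s$.
It vanishes on every such $Z$. Hence its periods vanish on the fiber over $s$, and on a neighborhood which retracts to this fiber.
So $\beta$ restricts to zero on the nearby fibers, and it is the pull-back of a form on $B$.
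\end{proof}

\begin{lem}\label{shift}
Let $w_0,\ldots,w_r\in F$ satisfy $tw_a-w_{a+1}\in A\wedge E^1$ for $0\leq a<r$. Then $w_0\in F_0$.
\end{lem}
\begin{proof}
We may assume $k=\C$. We have $w_a\equiv t^aw_0$ modulo the $\C(t)$-span of $dt\wedge E^1$.
Since the $w_a$ are linearly dependent, $w_0$ belongs to this span.
By partial fractions, and because the elements of $E^1$ are closed,
\[
w_0=\sum_{s\in\C}\tau_s\wedge\alpha_s+(\text{an exact rational form}),\qquad\alpha_s\in E^1.
\]
The last term is both logarithmic and exact on a Zariski open subset of $U$, so it is zero.

Let $s\notin\Sigma$. Since $w_0$ is regular on $U$, the form $\alpha_s$ restricts to zero on the fiber of $U$ over $s$.
By (C1) its cohomology class vanishes on all fibers. Being logarithmic, it then vanishes on all fibers as a form,
that is, $dt\wedge\alpha_s=0$. Hence only the points of $\Sigma$ contribute, and
$w_0\equiv\tau_0\wedge\alpha$ modulo $F_0$ for some $\alpha\in E^1$.
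Now $t\tau_0\wedge\alpha=d(t\alpha)$ lies in $tF\subset E^2$ and is exact. So it is zero.
\end{proof}

\subsection{Reduction modulo $p$}\label{red-sect}
Choose a finitely generated smooth $\Z$-algebra $R$ with fraction field $k$ over which all the data extend.
Thus $X$ becomes a projective log smooth scheme over $R$ satisfying (C3) fiberwise, and the points of $\Sigma$ become disjoint sections.
By localizing $R$ we arrange that the cohomology groups of $\omega^q$, $\omega^q(-X_\infty)$, $\omega^\bullet$, $\omega_B^q$
and $\omega_B^\bullet$ are free and commute with base change.
We also arrange that the following maps have free cokernels:
\begin{gather*}
H^1(B,\O)\to H^1(X,\O),\qquad A\ot H^1(X,\O)\to H^1(X,\omega^1),\qquad A'\ot H^1(X,\O)\to G,\\
A\ot E^1\to E^2,\qquad A'\ot E^1\to F,\\
F^{r+1}\to(E^2/A\wedge E^1)^r,\quad(w_a)\mapsto(tw_a-w_{a+1}).
\end{gather*}
Then the degeneration for $\omega^\bullet$, Lem.~\ref{res} and Lem.~\ref{shift} hold over every field over $R$.

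Let $p>\max(3,r)$ be a prime which is not invertible in $R$. This excludes finitely many primes.
Put $\kappa=\ol\F_p$, $W=W(\kappa)$ and $K=W[1/p]$.
Fix an embedding $R\hookrightarrow W$. One is obtained by lifting the \'etale coordinates of a $\kappa$-point to
algebraically independent elements. Subscripts $W$ and $\kappa$ denote base change.

For $\lambda\in\kappa$ put $d_\lambda=d+\lambda\tau_0\wedge$. The elements of $A$ are $d_\lambda$-closed, so there is a product
\begin{equation}\label{twist}
A_\kappa\ot\bH^1(X_\kappa,(\omega^\bullet,d))\lra\bH^2(X_\kappa,(\omega^\bullet,d_\lambda)).
\end{equation}

\begin{lem}\label{strict}
Let $\lambda\ne0$ and let $w\in E^2_\kappa$ be $d_\lambda$-closed.
If the class of $w$ lies in the image of \eqref{twist}, then $w\in A_\kappa\wedge E^1_\kappa$.
\end{lem}
\begin{proof}
We work over $\kappa$. In the Hodge spectral sequence of $(\omega^\bullet,d_\lambda)$ the first differential is
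the product with $\lambda\tau_0$. By Lem.~\ref{res} its kernel on $H^1(X,\O)$ is $H^1(B,\O)$.
These classes lift to $\bH^1(B,(\omega_B^\bullet,d_\lambda))$, so the second differential vanishes on them.
Therefore a closed form in $E^2$ has class zero only if it lies in $\tau_0\wedge E^1$.

Write $[w]=\sum\tau_s\cup\alpha_s$. We may omit $s=0$, since $\tau_0=d_\lambda(1/\lambda)$.
Let $\ol\alpha_s\in H^1(X,\O)$ be the image of $\alpha_s$.
The class $[w]$ is zero in $\Gr^1$, so $\sum_{s\neq0}\tau_s\cup\ol\alpha_s\in\tau_0\cup H^1(X,\O)$.
By Lem.~\ref{res}, $\ol\alpha_s\in H^1(B,\O)$. Lift it to $\beta_s\in\bH^1(B,(\omega_B^\bullet,d))$.
Then $\alpha_s-\beta_s\in E^1$, and $\tau_s\cup\beta_s=0$ because $\bH^2(B,(\omega_B^\bullet,d_\lambda))=0$.
Thus the form $w-\sum\tau_s\wedge(\alpha_s-\beta_s)$ has class zero, and the lemma follows.
\end{proof}

\subsection{The eigenspaces $H_j$ and $Q_j$}\label{eigen-sect}
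Let $n$ be prime to $p$, and let $Y$ be the base change of $X_W\to\P^1$ by $t=z^n$.
Since $X_0$ and $X_\infty$ are reduced, $Y$ is a Kummer log \'etale covering of $X_W$.
The direct image of its logarithmic de Rham complex is
\[
\omega^\bullet\oplus\bigoplus_{0<j<n}z^j\omega^\bullet(-X_\infty).
\]
Put $H_j=\bH^2(X_W,z^j\omega^\bullet(-X_\infty))$.
The $E_1$-terms of the Hodge spectral sequence are free, and it degenerates after inverting $p$.
So it degenerates, the cohomology is free in all degrees, and
\[
\Fil^2H_j=z^jF_W,\qquad\Gr^1H_j=z^jG_W.
\]
The $j$-th eigenspace of the first de Rham cohomology of $S_n$ is $z^jA'$. Put
\[
N_j:=z^jA'_W\cup\bH^1(X_W,\omega^\bullet)\subset\Fil^1H_j,\qquad Q_j:=H_j/N_j.
\]

\begin{lem}\label{free}
The map $w\mapsto z^jw$ identifies $\Lambda_W$ with $\Fil^2Q_j$, and $Q_j/\Fil^2Q_j$ is free.
\end{lem}
\begin{proof}
The cup product is a morphism of mixed Hodge structures, hence strict. So $N_j\cap z^jF_W$ and $z^jF_{0,W}$ agree
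after inverting $p$. They are equal because $\Lambda_W$ is free.
The module $Q_j/\Fil^2Q_j$ is an extension of $H^2(X_W,\O(-X_\infty))$ by the cokernel of
$A'_W\ot H^1(X_W,\O)\to G_W$, and both are free.
\end{proof}

Now we recall the crystalline comparison theorem (\cite{F}, \cite{B2}).
Let $V$ be the generic fiber of the complement of a relative normal crossing divisor in a smooth projective $W$-scheme.
Then its $p$-adic cohomology is a crystalline representation of $G_K$.
The associated filtered $\phi$-module is the logarithmic de Rham cohomology with its Hodge filtration and crystalline Frobenius,
and the identification is functorial and compatible with cup products.
We apply this to a toric resolution of $Y$. It shows that $H^2(U_n,0)^\new$ corresponds to
$\bigoplus_{(j,n)=1}H_j[1/p]$, and $M_n(-2)$ to $\bigoplus_{(j,n)=1}N_j[1/p]$.

\section{Frobenius and the digits of $j/n$}\label{digit-sect}
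We keep the notations of \S\ref{form-sect}. For $0<j<n$ write
\begin{equation}\label{digit}
pj=an+j',\qquad 0<j'<n.
\end{equation}
Thus $a\in\{0,\ldots,p-1\}$ is the first digit of $j/n$ in base $p$, and $j'/n$ has the remaining digits.

\subsection{The maps $\Psi_a$}\label{psi-sect}
The Frobenius $\phi$ is semilinear and sends $H_j$ to $H_{j'}$.
In characteristic $p$ we have $z^{j'}=z^{pj}t^{-a}$ and $d(z^{pj})=0$. So division by $z^{pj}$ gives a filtered isomorphism
\begin{equation}\label{modp}
H_{j'}/p\cong\bH^2(X_\kappa,\cK_a).
\end{equation}
Note that $\omega^\bullet(-pX_\infty)\subset\cK_a$ for every digit $a$. The following is proved in \S\ref{app-sect}.

\begin{prop}\label{frob}
Let $i=1$ or $2$. Then $\phi_i:=p^{-i}\phi$ sends $\Fil^iH_j$ into $H_{j'}$. There is a semilinear map
\[
\Theta^i:H^{2-i}(X_\kappa,\omega^i(-X_\infty))\lra\bH^2(X_\kappa,\omega^\bullet(-pX_\infty)),
\]
independent of $n$ and $j$, with the following property. If $x\in\Fil^iH_j$ has image $z^jv$ in $\Gr^iH_j/p$, then
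$\phi_i(x)\bmod p$ corresponds under \eqref{modp} to the image of $\Theta^i(v)$.
\end{prop}

For a digit $a$ put
\[
Q^{(a)}:=\bH^2(X_\kappa,\cK_a)\big/\,t^{-a}A'_\kappa\cup\bH^1(X_\kappa,\omega^\bullet).
\]
Then $Q_{j'}/p\cong Q^{(a)}$ whenever \eqref{digit} holds. Every digit occurs, for example with $n=p+1$ and $j=a+1$.
So by Lem.~\ref{free} the map
\[
\iota_a:\Lambda_\kappa\lra Q^{(a)},\qquad w\longmapsto t^{-a}w
\]
is injective. Since $\phi$ respects cup products and $Q_{j'}$ is free, $\phi_2$ sends $z^jF_{0,W}$ into $N_{j'}$.
Hence $\Theta^2$ induces a map $\Theta_a:\Lambda_\kappa\to Q^{(a)}$. We define
\[
\Psi_a:=\iota_a^{-1}\circ\Theta_a.
\]
This is a semilinear map to $\Lambda_\kappa$, defined on the subspace $\Theta_a^{-1}(\iota_a\Lambda_\kappa)$ of $\Lambda_\kappa$.
It does not depend on $n$.

\begin{prop}\label{kill}
For every $v\in\Lambda_\kappa$ there is a digit $a$ such that $\Psi_a(v)$ is undefined or zero.
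\end{prop}
\begin{proof}
Suppose that $\Psi_a(v)$ is defined for $0\leq a\leq r$. Represent $v$ by $w\in F_\kappa$ and $\Psi_a(v)$ by $w_a\in F_\kappa$. Then
\[
\Theta^2(w)\equiv t^{-a}w_a\mod t^{-a}A'_\kappa\cup\bH^1(X_\kappa,\omega^\bullet)
\]
in $\bH^2(X_\kappa,\cK_a)$. For $a<r$, map the congruences for $a$ and $a+1$ to $\bH^2(X_\kappa,\cK'_a)$ and subtract them.
The term $\Theta^2(w)$ cancels. Multiplication by $t^{a+1}$ identifies $\cK'_a$ with $(\omega^\bullet,d_\lambda)$, where
$\lambda=-(a+1)\neq0$. Since $tA'+A'\subset A$, the class of $tw_a-w_{a+1}$ lies in the image of \eqref{twist}.
By Lem.~\ref{strict}, $tw_a-w_{a+1}\in A_\kappa\wedge E^1_\kappa$.
Lem.~\ref{shift} over $\kappa$ now gives $w_0\in F_{0,\kappa}$, that is, $\Psi_0(v)=0$.
\end{proof}

\subsection{A forbidden block of digits}
\begin{lem}\label{block}
Let $L$ be a $\kappa$-vector space of dimension at most $\rho$.
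For each digit $a$ let $\Psi_a$ be a semilinear map from a subspace of $L$ to $L$.
Assume that for every $v\in L$ some $\Psi_a(v)$ is undefined or zero.
Let $e\geq1$, let $n>36e^2p^{2\rho}$ be prime to $p$, and let $j_0$ be prime to $n$.
Then there is an integer $j$ prime to $n$, with $0<j<n$ and $j\equiv j_0\bmod\gcd(e,n)$, whose digits
$j/n=\sum_{i\geq1}a_ip^{-i}$ have the following property:
$\Psi_{a_\rho}\cdots\Psi_{a_1}(v)$ is zero whenever it is defined.
\end{lem}
\begin{proof}
Put $L_0=L$, and let $L_i$ be the image of $L_{i-1}$ under the partial map $\Psi_{a_i}$, where $a_i$ is chosen as follows.
If $L_{i-1}=0$ it is arbitrary. Otherwise take $0\neq v\in L_{i-1}$ and choose $a_i$ such that $\Psi_{a_i}(v)$ is undefined or zero;
then $\dim L_i<\dim L_{i-1}$. Hence $L_\rho=0$.

The fraction $j/n$ begins with $a_1,\ldots,a_\rho$ if and only if $j$ lies in a certain half-open interval of length $n/p^\rho$.
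Let $\nu$ be the number of prime factors of $n$. By M\"obius inversion, this interval contains at least
\[
\frac{\varphi(n)}{e\,p^\rho}-2^\nu
\]
integers which are prime to $n$ and congruent to $j_0$ modulo $\gcd(e,n)$.
Checking prime powers one finds $\varphi(n)/2^\nu\geq\sqrt n/6$, so this number is positive.
\end{proof}

\subsection{Proof of Theorem \ref{key}}\label{proof-sect}
Choose $e$ such that the image of the cyclotomic character $G_k\to\widehat\Z^\times$ contains all units congruent to $1$ modulo $e$.
Let $p$ be as in \S\ref{red-sect}, and let $n>36e^2p^{2r}$ be prime to $p$.
Let $T$ be the space of Tate classes in $H^2(U_n,2)^\new/M_n$. We show that $T=0$.

The space $T$ is stable under $G_k$ and $\mu_n$. As a representation of $G_K$ it is crystalline with finite image.
So it is unramified, and hence trivial since $\kappa$ is algebraically closed.
The comparison theorem therefore gives a $\mu_n$-equivariant embedding
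\[
D:=T\ot_{\Q_p}K\subset\bigoplus_{(j,n)=1}\Fil^2Q_j[1/p]
\]
such that $\phi_2$ fixes the elements of $T$. Put $D_j=D\cap Q_j$.
By Lem.~\ref{free} this is a direct summand of $\Fil^2Q_j=z^j\Lambda_W$.
The sum $\bigoplus D_j$ is a $\phi_2$-stable lattice in $D$.
All slopes of $\phi_2$ on $D$ are zero, so $\phi_2:D_j\to D_{j'}$ is bijective.

Suppose $D_{j_0}\ne0$. The group $G_k$ permutes the $\mu_n$-eigenspaces of $T\ot K$ through the cyclotomic character.
Hence $D_j\neq0$ for every $j$ prime to $n$ with $j\equiv j_0\bmod\gcd(e,n)$.
By Prop.~\ref{kill} we can take $j$ as in Lem.~\ref{block}, with $L=\Lambda_\kappa$ and $\rho=r$.
Choose $x\in D_j-pD_j$, and let $z^jv$ be its reduction.
All the elements $\phi_2^i(x)$ lie in $\Fil^2$ and are non-zero modulo $p$.
By Prop.~\ref{frob} this says that $\Psi_{a_i}\cdots\Psi_{a_1}(v)$ is defined and non-zero for all $i$.
This contradicts the choice of $j$.

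Thus $T=0$. This proves Thm.~\ref{key}, and with it Thm.~\ref{main}. \qed

\section{Examples}\label{ex-sect}
\subsection{Complements of plane curves}
We prove Cor.~\ref{plane}. By \eqref{decomp} and Thm.~\ref{main}, it is enough to show that
every Tate class $x\in H^2(V,2)$ is motivic when $V$ is the complement of a curve $\bigcup C_i$ in $\P^2$.
This is a standard argument. By \eqref{units}, the residue of $x$ along $C_i$ is the class of some
$g_i\in\ol k(C_i)^\times\ot\Q_p$. The divisors of the $g_i$ add up to zero on $\P^2$,
so $(g_i)$ defines an element of $H^3_\cM(\P^2_{\ol k},\Q(2))\ot\Q_p\cong\ol k^\times\ot\Q_p$.
After multiplying one $g_i$ by a constant, this element is zero.
Then $(g_i)$ is the tame symbol of some $\sigma\in H^2_\cM(\ol V,\Q(2))\ot\Q_p$.
The difference between $x$ and the class of $\sigma$ has no residues.
So it is a multiple of the hyperplane class, which is zero on $V$. \qed

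\subsection{Elliptic surfaces and rational 2-forms}
Let $t:U\to S$ be a non-isotrivial family of elliptic curves.

\begin{prop}\label{none}
There is a constant $c$ such that, for every prime $p\geq c$ and every $n\geq p^c$ prime to $p$,
neither $H^2(U_n,1)^\new$ nor $H^2(U_n,2)^\new$ contains a non-zero Tate class.
\end{prop}

We need the first assertion only to discard decomposable elements.
For earlier results on divisor classes in towers of elliptic surfaces, see \cite{Sti} and \cite{E}; see also \cite{MW}.

As in Lem.~\ref{reduce} we may assume (C1)--(C3). The monodromy has no invariants, so $I=0$ in the proof of
Lem.~\ref{symbol} and $M_n=0$. Thus the assertion for $H^2(U_n,2)$ is Thm.~\ref{key}.
For $H^2(U_n,1)$ we need a substitute for Lem.~\ref{shift}. We get it from Asakura's description of $\Fil^1$ by
rational 2-forms (\cite{A} \S 3.4).

\begin{lem}\label{good}
There are integers $0\leq b<b'$ such that the map
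\begin{equation}\label{diff}
\bigoplus_{a=b}^{b'}\bH^2(X,\cK_a^{\geq1})\lra\bigoplus_{a=b}^{b'-1}\bH^2(X,(\cK'_a)^{\geq1}),\qquad
(y_a)\longmapsto(y_a-y_{a+1})
\end{equation}
is injective over $k$.
\end{lem}
\begin{proof}
Write $\Omega=\Omega^1_{\P^1}(\log\Sigma)$. Let $\cH$ be the first relative logarithmic de Rham cohomology of $X/\P^1$,
with Hodge subbundle $\cH^{1,0}$, quotient $\cH^{0,1}$ and connection $\nabla:\cH\to\Omega\ot\cH$.
The relative cohomology sheaves are the canonical extensions whose residues have eigenvalues in $[0,1)$ (\cite{Ste} \S 2).
In particular the second one is $\O_{\P^1}$.
Since the family is not isotrivial, the induced map of line bundles
$\ol\nabla:\cH^{1,0}\to\Omega\ot\cH^{0,1}$ is not zero. Let $Z$ be its divisor.

Put $\Delta_a=a[0]-(a+1)[\infty]$, and let $\cC_a$ be the cokernel of the injection
\[
\nabla:\cH^{1,0}(\Delta_a)\lra\Omega\ot\cH(\Delta_a).
\]
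We have $H^1(\P^1,\Omega(\Delta_a))=0$ and $H^0(\P^1,\O(\Delta_a))=0$.
So the Leray spectral sequence gives $\bH^2(X,\cK_a^{\geq1})=\varGamma(\P^1,\cC_a)$.
For a rational section $h$ of $\Omega\ot\cH$, with image $\ol h$ in $\Omega\ot\cH^{0,1}$, put
\[
\pi(h):=h-\nabla(\ol\nabla^{-1}\ol h).
\]
This is a rational section of $\Omega\ot\cH^{1,0}$, that is, a rational 2-form. The map $\pi$ kills $\nabla\cH^{1,0}$ and induces
\[
\pi:\cC_a\lra\cL(\Delta_a),\qquad\cL:=\Omega\ot\cH^{1,0}(2Z).
\]

We claim that $\pi$ is injective for $a\geq b:=\deg Z$.
Let $h$ be a local section of $\Omega\ot\cH(\Delta_a)$ with $\pi(h)=0$. Then $h=\nabla v$ for a rational section $v$ of $\cH^{1,0}$.
If $v$ has order $l\neq0$ at a point, then $\nabla v$ has order at most $l$ there, by the condition on the residues.
Hence $v$ is a section of $\cH^{1,0}(\Delta_a)$, unless it has order $0$ at $\infty$.
In that case $\ol\nabla v$ has order at most $\deg Z<a+1$ at $\infty$, which is impossible. This proves the claim.

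Take $b'>b+|\deg\cL|$, and let $(y_a)$ be in the kernel of \eqref{diff}.
The $y_a$ agree at the generic point of $\P^1$, so the rational forms $\pi(y_a)$ are all equal.
This common form is a section of $\cL(b[0]-(b'+1)[\infty])$, which has negative degree.
Hence $\pi(y_a)=0$ and $y_a=0$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{none}]
Localize $R$ further so that \eqref{diff} stays injective over every field over $R$, and let $p>b'$.
For $v\in G_\kappa$ consider the image of $\Theta^1(v)$ in $\bH^2(X_\kappa,\cK_a)$.
If it lies in $\Fil^1$, let $\Psi^1_a(v)\in G_\kappa$ be its image in $\Gr^1=t^{-a}G_\kappa\cong G_\kappa$.
Otherwise $\Psi_a^1(v)$ is undefined.

Suppose that $\Psi^1_a(v)$ is defined for $b\leq a\leq b'$, and lift the images of $\Theta^1(v)$ to $y_a\in\bH^2(X_\kappa,\cK_a^{\geq1})$.
Since $H^1(X_\kappa,\O)=0$, the group $\bH^2(X_\kappa,(\cK'_a)^{\geq1})$ injects into $\bH^2(X_\kappa,\cK'_a)$.
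So $(y_a)$ is in the kernel of \eqref{diff}, and $\Psi_b^1(v)=0$. Thus Lem.~\ref{block} applies to the maps $\Psi_a^1$ on $G_\kappa$.

Now repeat \S\ref{proof-sect}, with $T$ the space of Tate classes in $H^2(U_n,1)^\new$ and $\rho=\dim G$.
We get direct summands $D_j\subset\Fil^1H_j$ such that $\phi_1:D_j\to D_{j'}$ is bijective.
If $T\neq0$, then $D_j\neq0$ for some $j$ as in Lem.~\ref{block}.
For $x\in D_j-pD_j$, all the $\phi_1^i(x)$ are non-zero modulo $p$.
By Prop.~\ref{frob}, $\phi_1\bmod p$ factors through $\Gr^1$, so their images in $G_\kappa$ are non-zero as well.
These images are obtained from one another by the maps $\Psi^1_{a_i}$. This contradicts the choice of $j$.
\end{proof}

\subsection{Indecomposable elements of $K_1$}
We prove Thm.~\ref{ell}. Let $Z_n\subset\cE_n$ be the union of the multiplicative fibers over $\G_m$.
Then $H_1(Z_n,\Q)\cong\Q[\mu_n]^m$. A class $\gamma\in H_1(Z_n,\Q)$ determines, up to constants, rational functions on the
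components of $Z_n$ whose divisors are supported at the nodes and add up to zero.
They define an element $\xi_\gamma\in H^3_\cM(\cE_n,\Q(2))_\ind$ (\cite{A} \S 4.1).

Choose a finitely generated field $k$ over which $\cE$ is defined.
Let $U$ be the complement of the singular fibers and of the fibers over $0$ and $\infty$, and let $c$ be as in Prop.~\ref{none}.
The least prime $p\geq c$ not dividing an integer $d$ is $O(\log d)$.
So there is $d_0$ such that Prop.~\ref{none} applies, with a suitable $p$, to every $d\geq d_0$.

The kernel of $\gamma\mapsto\xi_\gamma$ is stable under $\mu_n$.
Suppose that it contains some $\gamma\neq0$ on which $\mu_n$ acts by characters of order $d\geq d_0$.
Then there is $\sigma\in K_2^M(\C(\cE_n))\ot\Q$ whose tame symbol consists of the functions attached to $\gamma$ and of
constants on some curves $C_i$. All this is defined over a finitely generated extension $k'$ of $k$, and the image of $G_{k'}$ in $G_k$ is open.
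The geometric $p$-adic class of $\sigma$ has no residues on $U_n$.
So it comes from a class $x\in H^2(U_n,2)$, which is fixed by $G_{k'}$ modulo twists of the cycle classes of the $C_i$.

Let $x_d$ be the component of $x$ in $H^2(U_d,2)^\new$. Divisor classes are Tate classes, so by Prop.~\ref{none}
they have no component in $H^2(U_d,1)^\new$. Hence $x_d$ is a Tate class, and $x_d=0$ by Prop.~\ref{none} again.
But the residue of $x_d$ along $Z_n$ is $\pm\gamma\neq0$, a contradiction.
Therefore the kernel has dimension at most $m\sum_{d<d_0}\varphi(d)$. \qed

\section{Appendix : Divided Frobenius modulo $p$}\label{app-sect}
We prove Prop.~\ref{frob}. The map $\Theta^i$ is a twisted logarithmic form of the map of Deligne and Illusie (\cite{DI}).
We construct it from the usual complex computing log crystalline cohomology (\cite{K} \S\S 5--6, \cite{ASat} \S 2.2).

\subsection{The filtered complex}
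Cover the $p$-adic completion of $X_W$ by finitely many affine open sets $X_\alpha$ with logarithmic liftings $\Phi_\alpha$ of Frobenius.
For $\underline\alpha=(\alpha_0,\ldots,\alpha_q)$, let $P_{\underline\alpha}$ be the completed logarithmic divided power envelope of
$X_{\alpha_0}\cap\cdots\cap X_{\alpha_q}$ in $X_{\alpha_0}\times\cdots\times X_{\alpha_q}$, and let $J$ be the ideal of the diagonal.
Let $C$ be the total \v Cech complex of the logarithmic de Rham complexes of the $P_{\underline\alpha}$.
It has no $p$-torsion. Define $\Fil^iC$ by taking the $l$-forms with coefficients in $J^{[i-l]}$.
By the filtered Poincar\'e lemma, restriction to the diagonal is a filtered quasi-isomorphism from $C$ to the \v Cech complex of $\omega^\bullet$.
The products of the $\Phi_\alpha$ define $\phi:C\to C$, which induces the crystalline Frobenius.
Since $p\geq5$, we have $\phi(\Fil^iC)\subset p^iC$ for $i\leq3$.

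The pull-backs of a local equation of $X_\infty$ by the different projections differ by factors in $1+J$.
So we can form $C(-X_\infty)$, and it is filtered quasi-isomorphic to the \v Cech complex of $\omega^\bullet(-X_\infty)$.
For $i=1,2$ the map $\phi_i=p^{-i}\phi$ induces a morphism of complexes
\[
\Gr^iC(-X_\infty)\lra C(-pX_\infty)/p.
\]
We define $\Theta^i$ by taking $H^2$. The resulting map on $H^{2-i}(X_W,\omega^i(-X_\infty))$ factors through the reduction modulo $p$.

\subsection{Proof of Proposition \ref{frob}}
Write $\Phi_\alpha(t)=t^pu_\alpha$ with $u_\alpha\equiv1\bmod p$. Then $\Phi_\alpha$ extends to $Y$ by
\begin{equation}\label{lift}
\Phi_\alpha(z)=z^pu_\alpha^{1/n},\qquad u_\alpha^{1/n}\equiv1\mod p.
\end{equation}
Form the same complex for $Y$, using the inverse images of the $X_\alpha$.
Since $Y\to X_W$ is log \'etale, its envelopes are the base changes of the $P_{\underline\alpha}$ along the first projection.
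Write $t_l$ and $z_l$ for the pull-backs of $t$ and $z$ by the $l$-th projection.
As a filtered module, the $j$-th eigenspace of the complex for $Y$ is $z_0^j\,C(-X_\infty)$.
Its differential is determined by
\[
d(z_0^j)=\frac jn\,z_0^j\,\frac{dt_0}{t_0},\qquad z_1^j=z_0^j\,(t_1/t_0)^{j/n},\qquad(t_1/t_0)^{j/n}\in1+J.
\]
It therefore differs from the differential of $C(-X_\infty)$ by terms which raise the filtration.

Represent $x\in\Fil^iH_j$ by a cocycle $z_0^jy$ with $y\in\Fil^iC(-X_\infty)$.
By what we have just seen, $y$ is a cocycle in $\Gr^iC(-X_\infty)$, and its class reduces to $v$.
By \eqref{lift}, $\phi(z_0^jy)$ is divisible by $p^i$, and
\[
\phi_i(z_0^jy)=z_0^{pj}u_{\alpha_0}^{j/n}\phi_i(y)\equiv z_0^{pj}\phi_i(y)\mod p.
\]
Restricting to the diagonal and dividing by $z^{pj}$, we obtain the image of $\Theta^i(v)$. \qed

\begin{thebibliography}{ASatt}
\bibitem[AK]{AK} Arapura, D. and Kumar, M.:
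{\it Beilinson-Tate cycles on semiabelian varieties.} arXiv:0909.2670.
\bibitem[A]{A} Asakura, M.:
{\it Real regulator on $K_1$ of elliptic surfaces.} arXiv:1301.3625.
\bibitem[ASai]{ASai} Asakura, M. and Saito, S.:
{\it On Beilinson's Hodge and Tate conjectures for open complete intersections.} arXiv:math/0203148.
\bibitem[ASat]{ASat} Asakura, M. and Sato, K.:
{\it Syntomic cohomology and Beilinson's Tate conjecture for $K_2$.} arXiv:0904.3672.
\bibitem[B1]{B1} Beilinson, A.:
{\it Higher regulators of modular curves.} Contemp. Math. 55 (1986), 1--34.
\bibitem[B2]{B2} Beilinson, A.:
{\it On the crystalline period map.} Camb. J. Math. 1 (2013), 1--51.
\bibitem[D]{D} Deligne, P.:
{\it Th\'eorie de Hodge II.} Publ. Math. IH\'ES 40 (1971), 5--57.
\bibitem[DI]{DI} Deligne, P. and Illusie, L.:
{\it Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham.} Invent. Math. 89 (1987), 247--270.
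\bibitem[dJL]{dJL} de Jeu, R. and Lewis, J.:
{\it Beilinson's Hodge conjecture for smooth varieties.} arXiv:1104.4364.
\bibitem[Dw]{Dw} Dwork, B.:
{\it On the Boyarsky principle.} Amer. J. Math. 105 (1983), 115--156.
\bibitem[E]{E} Ellenberg, J.:
{\it Selmer groups and Mordell-Weil groups of elliptic curves over towers of function fields.}
Compos. Math. 142 (2006), 1215--1230.
\bibitem[F]{F} Faltings, G.:
{\it Crystalline cohomology and $p$-adic Galois-representations.}
In Algebraic analysis, geometry, and number theory, 25--80, Johns Hopkins Univ. Press, 1989.
\bibitem[FW]{FW} Ferrero, B. and Washington, L.:
{\it The Iwasawa invariant $\mu_p$ vanishes for abelian number fields.} Ann. of Math. 109 (1979), 377--395.
\bibitem[J]{J} Jannsen, U.:
{\it Mixed motives and algebraic $K$-theory.} Lecture Notes in Math. 1400, Springer, 1990.
\bibitem[K]{K} Kato, K.:
{\it Logarithmic structures of Fontaine-Illusie.}
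In Algebraic analysis, geometry, and number theory, 191--224, Johns Hopkins Univ. Press, 1989.
\bibitem[MW]{MW}
{\it Mordell-Weil groups over unramified abelian extensions of function fields.} arXiv:2612.22835.
\bibitem[Ste]{Ste} Steenbrink, J.:
{\it Mixed Hodge structure on the vanishing cohomology.}
In Real and complex singularities (Oslo, 1976), 525--563, Sijthoff and Noordhoff, 1977.
\bibitem[Sti]{Sti} Stiller, P.:
{\it The Picard numbers of elliptic surfaces with many symmetries.} Pacific J. Math. 128 (1987), 157--189.
\end{thebibliography}
\end{document}
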